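\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\data}{\texttt{data}}

\title[A short proof of Riesz potential estimates for mixed problems]
{A short proof of Riesz potential estimates\\
for mixed local-nonlocal problems with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
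We give a short proof of the pointwise gradient estimates of Chlebicka, Song,
Youn and Zatorska-Goldstein for equations such as
$-\Delta_pu+(-\Delta_p)^su=\mu$, in the full range $p>2-1/n$, $s\in(0,1)$.
The only regularity result we use is the $C^{1,\beta}$ estimate for the
homogeneous local equation. The proof also gives the gradient bound with the
endpoint weight on the tail, and it needs no positive lower bound on the kernel.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns equations of the type
\begin{equation}\label{model}
-\Delta_pu+(-\Delta_p)^su=\mu,\qquad p>2-\frac1n,\quad s\in(0,1),
\end{equation}
with a finite signed measure $\mu$. Chlebicka, Song, Youn and
Zatorska-Goldstein \cite{CSYZ} proved that $Du$ has a Lebesgue point wherever
the Riesz potential
\[
\cI_1^{|\mu|}(x_0,R):=\int_0^R\frac{|\mu|(B_\rho(x_0))}{\rho^{n-1}}\,
\frac{\mathrm d\rho}{\rho}
\]
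is finite, and they estimated $Du$ at such points in terms of this potential.
We give a much shorter proof of their results.

\subsection{Mixed local-nonlocal operators}
Garain and Kinnunen \cite{GK} developed the De Giorgi--Nash--Moser theory for
the operator in \eqref{model}, building on the nonlocal methods of \cite{DKP}.
De Filippis and Mingione \cite{DFM} obtained H\"older continuity of the gradient
by viewing the nonlocal term as a perturbation of the $p$-Laplacian. For measure
data, existence of solutions and Wolff potential bounds for $u$ are due to Byun
and Song \cite{BS}.

\subsection{Nonlinear potential theory}
For local equations, potential estimates for $u$ go back to Kilpel\"ainen and
Mal\'y \cite{KiMa}. Riesz potential estimates for $Du$ were found by Mingione
\cite{Min} for $p=2$, by Duzaar and Mingione \cite{DM10} for $2-1/n<p<2$, and
by Kuusi and Mingione \cite{KM13} for $p>2$; see the survey \cite{KM14}.
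The nonlocal theory starts with \cite{KMS} and reaches the gradient in, among
other works, \cite{DKLN} and the recent preprint \cite{LZ} on the fractional
$p$-Laplacian. After \cite{CSYZ}, Ma, Xiong and Zhang \cite{MXZ} treated mixed
equations with $x$-dependent vector fields. For $p>2$ their gradient bounds are
in terms of Wolff potentials.

\subsection{Assumptions and results}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain, let $s\in(0,1)$ and
$p>2-1/n$, and write $\Phi(a):=|a|^{p-2}a$. We consider
\begin{equation}\label{main}
-\dv A(Du)+\mathcal Lu=\mu\ \text{ in }\Omega,\qquad
u=g\ \text{ in }\R^n\setminus\Omega,
\end{equation}
where $\mathcal Lu(x):=P.V.\int_{\R^n}\Phi(u(x)-u(y))K(x,y)\dy$.
The field $A\colon\R^n\to\R^n$ is continuous, of class $C^1$ (away from the
origin if $p<2$), and satisfies
\begin{equation}\label{growth}
|A(z)|+|\partial A(z)||z|\le L_A|z|^{p-1},\qquad
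\partial A(z)\xi\cdot\xi\ge\nu_A|z|^{p-2}|\xi|^2
\end{equation}
with $0<\nu_A\le L_A$. The kernel is measurable, and
\begin{equation}\label{kernel}
0\le K(x,y)=K(y,x)\le L_K|x-y|^{-n-sp}.
\end{equation}
We set $\data:=(n,p,s,\nu_A,L_A,L_K)$, $q:=\max\{p-1,1\}$, $\kappa:=(1-s)/2$, and
\[
T(x_0,R):=\int_{\R^n\setminus B_R(x_0)}
\frac{|u(y)-(u)_{B_R(x_0)}|^{p-1}}{|y-x_0|^{n+sp}}\dy .
\]
Solutions are understood as SOLA, see Definition~\ref{def:sola}.

\begin{theo}\label{thm1}
There are $\bar R\in(0,1)$ and $c\ge1$, depending only on $\data$, with the
following property. Let $u$ be a SOLA to \eqref{main}, let
$B_R=B_R(x_0)\subset\Omega$ with $R\le\bar R$, and suppose that
$\cI:=\cI_1^{|\mu|}(x_0,R)$ is finite. Then the limit
$Du(x_0):=\lim_{\rho\to0}(Du)_{B_\rho}$ exists, and
$\fint_{B_\rho}|Du-Du(x_0)|^q\dx\to0$ as $\rho\to0$. Moreover, with
$T:=T(x_0,R)$ and for every $\sigma\in(0,1]$,
\begin{equation}\label{est0}
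|Du(x_0)|\le c\,\cI^{\frac1{p-1}}+c\Big(\fint_{B_R}|Du|^q\dx\Big)^{\frac1q}
+c\,(R^\sigma T)^{\frac1{p-1}}.
\end{equation}
\end{theo}

\begin{theo}\label{thm2}
In the situation of Theorem~\ref{thm1}, the following hold with $c=c(\data)$.

\noindent{\rm(i)} If $p\ge2$ and $\sigma\in(0,1]$, then
\begin{equation}\label{est1}
\begin{split}
|A(Du(x_0))-(A(Du))_{B_R}|&\le c\,\cI+c\fint_{B_R}|A(Du)-(A(Du))_{B_R}|\dx\\
&\quad+cR^\kappa\fint_{B_R}|A(Du)|\dx+cR^\sigma T .
\end{split}
\end{equation}
{\rm(ii)} If $2-1/n<p<2$ and $\sigma\in(0,1)$, then
\begin{equation}\label{est2}
\begin{split}
|Du(x_0)-(Du)_{B_R}|&\le c\,\cI^{\frac1{p-1}}
+c\,\cI\Big(\fint_{B_R}|Du|\dx\Big)^{2-p}+c\fint_{B_R}|Du-(Du)_{B_R}|\dx\\
&\quad+cR^{\min\{\kappa,1-\sigma\}}\fint_{B_R}|Du|\dx
+c\,(R^\sigma T)^{\frac1{p-1}} .
\end{split}
\end{equation}
\end{theo}

These statements contain \cite[Theorems 1.1 and 1.2]{CSYZ}. In that paper the
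kernel is also bounded from below, the constants depend on $\sigma$, and the
method excludes $\sigma=1$.

\subsection{Strategy and novelty}
The proof in \cite{CSYZ} first establishes a quantitative $C^{1,\beta}$ theory
for the homogeneous mixed equation. This takes an iteration of its own and
relies on the De Giorgi theory for that equation. For $p\ge2$, a comparison
estimate linear in $\mu$ is then derived from a two-scale alternative in the
style of \cite{AKM}, with three cases, an additional comparison map, and
pointwise lower bounds for the gradients of the comparison maps. Two further
iterations, for $p\ge2$ and for $p<2$, conclude the proof.

We keep the chain of comparisons used in \cite{CSYZ}: from $u$ to a solution
$v$ of a homogeneous mixed equation, and from $v$ to a solution $w$ of the
local equation. Three changes remove the other steps.

\subsubsection*{The tail is part of the datum}
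On a ball of radius $r$, we move all interactions of range at least $r/4$ to
the right-hand side, where they form an $L^1$ function. The comparison problems
then have no tail, and the tail of $u$ enters exactly as $\mu$ does. This is
why $\sigma=1$ is allowed.

\subsubsection*{The alternative is pointwise}
Let $p\ge2$ and $\xi\in\R^n$. At points where $|Du|\ge|\xi|/2$ the equation is
nondegenerate. At all other points $|\xi|\le2|Du-\xi|$, so their contribution
is controlled by the excess. This gives the linear comparison estimate in a few
lines (Lemma~\ref{lem:uv}), without any regularity of $v$.

\subsubsection*{An energy bound for $v$ suffices}
We pass from $u$ to $w$ within a single scale, so we never need a decay
estimate for $v$. One iteration then covers all $p$.

\smallskip
Several ingredients are borrowed. Lemma~\ref{lem:BG} is the argument of
Boccardo and Gallou\"et \cite{BG}, in the weighted form used in
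\cite{KM13,KM14}, with the nonlocal term discarded by monotonicity as in
\cite{KMS,BS}. The use of the excess of $A(Du)$ comes from \cite{AKM,CSYZ}.
The pointwise alternative is a form of the change of shift for $N$-functions
\cite{DK}. Turning far interactions into a datum is a familiar localization
device; compare \cite{DKLN}. Lemma~\ref{lem:energy} is a version of the
Caccioppoli inequalities in \cite{DKP,GK,BS}, and Lemma~\ref{lem:vw} follows
the idea of \cite{DFM}. We prove all these lemmas in full. Apart from textbook
facts, the only result we quote is Theorem~\ref{thm:DM}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the local theory. The
comparison estimates are in Section~\ref{sec:comp}, the decay estimate is in
Section~\ref{sec:decay}, and the theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
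The letter $c$ stands for constants depending only on $\data$, unless other
dependences are shown, and $\approx$ means equality up to such constants.
We write $(f)_B=\fint_Bf\dx$ and $n'=n/(n-1)$. Functions in $W_0^{1,p}(B)$ are
extended by zero.

It is standard that \eqref{growth} makes $A$ a homeomorphism of $\R^n$ with
$A(0)=0$, and that
\begin{equation}\label{mono}
(A(z_1)-A(z_2))\cdot(z_1-z_2)\approx G(z_1,z_2):=(|z_1|+|z_2|)^{p-2}|z_1-z_2|^2 .
\end{equation}
To treat all exponents together we put
\[
U(z):=A(z)\ \text{ if }p\ge2,\qquad U(z):=z\ \text{ if }p<2 .
\]
In both cases $U$ is a homeomorphism with $U(0)=0$, and
\begin{equation}\label{U}
|U(z_1)-U(z_2)|\approx(|z_1|+|z_2|)^{q-1}|z_1-z_2|
\approx|z_2|^{q-1}|z_1-z_2|+|z_1-z_2|^q .
\end{equation}
For balls $B_r=B_r(x_0)\subset\Omega$ with a fixed centre we use the quantities
\begin{align*}
E(r)&:=\fint_{B_r}|U(Du)-(U(Du))_{B_r}|\dx,&
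\Lambda(r)&:=\Big(\fint_{B_r}|Du|^q\dx\Big)^{1/q},\\
m(r)&:=r^{1-n}|\mu|(\overline B_{3r/4}),& t(r)&:=r\,T(x_0,r).
\end{align*}

\subsection{Weak solutions and SOLA}
For $\mu,g\in C_0^\infty(\R^n)$, a weak solution of \eqref{main} is a function
$u\in W^{1,p}(\R^n)$ with $u-g\in W_0^{1,p}(\Omega)$ such that, for all
$\vp\in C_0^\infty(\Omega)$,
\begin{equation}\label{weak}
\int_\Omega A(Du)\cdot D\vp\dx
+\iint_{\R^n\times\R^n}\Phi(u(x)-u(y))(\vp(x)-\vp(y))K(x,y)\dx\dy
=\int_\Omega\vp\,\mathrm d\mu .
\end{equation}
Let $L^{p-1}_{sp}$ denote $L^{p-1}(\R^n;(1+|y|)^{-n-sp}\dy)$. We use the notion
of solution of \cite{BS,CSYZ}.

\begin{defi}\label{def:sola}
Let $\mu$ be a finite signed Borel measure on $\R^n$ and let
$g\in W^{1,p}_{\rm loc}(\R^n)\cap L^{p-1}_{sp}$. A function $u$ is a SOLA to
\eqref{main} if it satisfies \eqref{weak}, equals $g$ a.e.\ outside $\Omega$,
and there are weak solutions $u_j$ with data $\mu_j,g_j\in C_0^\infty(\R^n)$
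such that:
\begin{itemize}
\item $u_j\to u$ a.e.\ in $\R^n$ and in $W^{1,a}(\Omega)$ for
$q\le a<\min\{n'(p-1),p\}$;
\item $g_j\to g$ in $W^{1,p}_{\rm loc}(\R^n)$ and in $L^{p-1}_{sp}$;
\item $\mu_j\to\mu$ weakly as measures, and
$\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for every ball $B$.
\end{itemize}
\end{defi}

In particular $u_j\to u$ in $W^{1,q}(\Omega)$ and in $L^{p-1}_{sp}$. Hence, with
a subscript $j$ marking the quantities formed from $u_j$ and $\mu_j$,
\begin{equation}\label{limit}
E_j(r)\to E(r),\quad\Lambda_j(r)\to\Lambda(r),\quad t_j(r)\to t(r),\quad
\limsup_jm_j(r)\le m(r).
\end{equation}

\subsection{Regularity for the homogeneous local equation}
The following classical estimate can be found in \cite[Theorem 3.1]{DM11} and
\cite[Section 3]{DM10}, which together cover our range of $p$.

\begin{theo}\label{thm:DM}
There are $\beta\in(0,1)$ and $c$, depending only on $n,p,\nu_A,L_A$, such that
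every weak solution $w\in W^{1,p}(B_r)$ of $\dv A(Dw)=0$ in $B_r$ satisfies
\[
\fint_{B_\rho}|Dw-(Dw)_{B_\rho}|\dx\le c\Big(\frac\rho r\Big)^\beta
\fint_{B_r}|Dw-(Dw)_{B_r}|\dx\qquad\text{for }0<\rho\le r .
\]
\end{theo}

\begin{lem}\label{lem:w}
If $w\in W^{1,p}(B_1)$ solves $\dv A(Dw)=0$, then for all $\xi\in\R^n$ and
$\rho\le1/2$,
\[
\osc_{B_\rho}U(Dw)\le c\rho^\beta\int_{B_1}|U(Dw)-U(\xi)|\dx .
\]
\end{lem}

\begin{proof}
Let $e:=\fint_{B_1}|Dw-\xi|\dx$. Theorem~\ref{thm:DM} on the balls
$B_{1/2}(x)$, $x\in B_{1/2}$, and Campanato's embedding give
$\sup_{B_{1/2}}|Dw-\xi|\le ce$ and $\osc_{B_\rho}Dw\le c\rho^\beta e$.
By \eqref{U} and Jensen's inequality,
\[
\osc_{B_\rho}U(Dw)\le c\rho^\beta(|\xi|+e)^{q-1}e
\le c\rho^\beta\fint_{B_1}\big(|\xi|^{q-1}|Dw-\xi|+|Dw-\xi|^q\big)\dx ,
\]
and a second use of \eqref{U} gives the claim.
\end{proof}

\section{Comparison estimates}\label{sec:comp}

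In this section $u$ is a weak solution with smooth data, and
$B_r(x_0)\subset\Omega$ is a ball with $r\le1$ and
\begin{equation}\label{small}
\max\{\Lambda(r),m(r),t(r)\}<1 .
\end{equation}

\subsection{Removing the tail}
With $\varrho:=r/4$, we replace $u$, $\mu$ and $K$ by
\[
\frac{u(x_0+\varrho x)-(u)_{B_r(x_0)}}{\varrho},\qquad
\varrho\,\mu(x_0+\varrho x),\qquad
\varrho^{n+p}K(x_0+\varrho x,x_0+\varrho y),
\]
and keep the old names. The equation now holds in $B_4=B_4(0)$ with the same
$A$, and averages of functions of $Du$ are unchanged. The numbers $m(r)$ and
$t(r)$ keep their original values. With $\delta:=\varrho^{(1-s)p}\le1$ we have
\[
K(x,y)\le\frac{L_K\,\delta}{|x-y|^{n+sp}},\qquad
\|\mu\|_{L^1(B_3)}=4^{n-1}m(r),\qquad
\delta\int_{\R^n\setminus B_4}\frac{|u(y)|^{p-1}}{|y|^{n+sp}}\dy=\frac{t(r)}4 .
\]
By Poincar\'e's inequality, $\|u\|_{W^{1,q}(B_4)}\le c$. Define the short-range
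form
\[
\cN(v,\vp):=\iint_{\{x,y\in B_4,\ |x-y|<1\}}
\Phi(v(x)-v(y))(\vp(x)-\vp(y))K(x,y)\dx\dy .
\]
If $1\le\ell\le3$ and $\vp\in W_0^{1,p}(B_\ell)$, only pairs
$x,y\in B_{\ell+1}$ contribute. H\"older's inequality, the usual bound for
difference quotients, and $\int_{B_1}|z|^{p-n-sp}\,\mathrm dz<\infty$ give
\begin{equation}\label{N}
|\cN(v,\vp)|\le c\,\delta\,\|Dv\|_{L^p(B_{\ell+1})}^{p-1}\|D\vp\|_{L^p(B_\ell)} .
\end{equation}
We split the double integral in \eqref{weak} at $|x-y|=1$ and use the symmetry
of $K$. By density,
\begin{equation}\label{equ}
\int_{B_3}A(Du)\cdot D\vp\dx+\cN(u,\vp)=\int_{B_3}f\vp\dx
\qquad\text{for all }\vp\in W_0^{1,p}(B_3),
\end{equation}
where
\[
f(x):=\mu(x)-2\int_{\{|x-y|\ge1\}}\Phi(u(x)-u(y))K(x,y)\dy .
\]
If $x\in B_3$ and $|x-y|\ge1$, then $1+|y|\le5|x-y|$. Thus
$|f|\le|\mu|+c\delta|u|^{p-1}+c(\delta+t(r))$ in $B_3$. In particular
$f\in L^{p/(p-1)}(B_3)$, and
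\begin{equation}\label{M}
M:=\|f\|_{L^1(B_3)}\le c\,(m(r)+t(r)+\delta)\le c .
\end{equation}

\subsection{Comparison with a homogeneous mixed problem}
Let $v\in u+W_0^{1,p}(B_3)\subset W^{1,p}(B_4)$ solve
\begin{equation}\label{eqv}
\int_{B_3}A(Dv)\cdot D\vp\dx+\cN(v,\vp)=0
\qquad\text{for all }\vp\in W_0^{1,p}(B_3).
\end{equation}
It exists by the Browder--Minty theorem: both terms are continuous and
monotone, and the first is coercive. In this subsection we write $h:=u-v$ and
$G:=G(Du,Dv)$, and integrals and norms are taken over $B_3$.

\begin{lem}\label{lem:BG}
If $1\le a\le p$ and $0<b<an'$, then
\[
\int G^{\frac b{b+1}}\dx\le c(a,b)\,\big(M\|Dh\|_{L^a}\big)^{\frac b{b+1}} .
\]
\end{lem}

\begin{proof}
We may assume $d:=\|Dh\|_{L^a}>0$. Put $\gamma:=an'/b>1$ and
$\psi(y):=\int_0^y(d+|z|)^{-\gamma}\,\mathrm dz$. This function is increasing
and Lipschitz, and $|\psi|\le d^{1-\gamma}/(\gamma-1)$. Test the difference of
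\eqref{equ} and \eqref{eqv} with $\psi(h)$. The nonlocal contribution is
nonnegative, because
\[
\Phi(u(x)-u(y))-\Phi(v(x)-v(y))\qquad\text{and}\qquad\psi(h(x))-\psi(h(y))
\]
both have the sign of $h(x)-h(y)$. So \eqref{mono} yields
$\int G\,(d+|h|)^{-\gamma}\dx\le cMd^{1-\gamma}$. By Sobolev's inequality,
$\|h\|_{L^{\gamma b}}=\|h\|_{L^{an'}}\le cd$. H\"older's inequality now gives
\[
\int G^{\frac b{b+1}}\dx
\le\Big(\int\frac{G}{(d+|h|)^\gamma}\dx\Big)^{\frac b{b+1}}
\Big(\int(d+|h|)^{\gamma b}\dx\Big)^{\frac1{b+1}}
\le c\,(Md)^{\frac b{b+1}} .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:uv}
We have $\|Dh\|_{L^q}\le c$. Moreover, for all $\xi\in\R^n$ and $\ve\in(0,1)$,
\begin{equation}\label{uv}
\int|U(Du)-U(Dv)|\dx\le\ve\int|U(Du)-U(\xi)|\dx+c(\ve)M .
\end{equation}
\end{lem}

\begin{proof}
\emph{The case $p<2$.} Let $d:=\|Dh\|_{L^1}$. Since $p>2-1/n$,
Lemma~\ref{lem:BG} applies with $a=1$ and $b=1/(p-1)$. Together with H\"older's
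inequality it gives
\[
d\le\Big(\int G^{1/p}\dx\Big)^{\frac p2}
\Big(\int(|Du|+|Dv|)\dx\Big)^{\frac{2-p}2}
\le c\,(Md)^{\frac12}(1+d)^{\frac{2-p}2}.
\]
Hence $d\le cM(1+d)^{2-p}$. As $M\le c$ and $2-p<1$, we get first $d\le c$ and
then $d\le cM$. This proves both claims.

\emph{The case $p\ge2$.} Now $|Dh|^p\le G$, so Lemma~\ref{lem:BG} with
$a=b=p-1$ gives
\begin{equation}\label{basic}
\int|Dh|^{p-1}\dx\le cM\le c .
\end{equation}
Set
\[
X:=|\xi|^{p-2}\int|Dh|\dx,\qquad Y:=\int|Du-\xi|^{p-2}|Dh|\dx .
\]
At each point, either $|\xi|\le2|Du|$ or $|\xi|\le2|Du-\xi|$. Therefore
\[
|\xi|^{p-2}|Dh|\le c\,|\xi|^{\frac{p-2}2}G^{\frac12}+c\,|Du-\xi|^{p-2}|Dh| .
\]
Integrating and using Lemma~\ref{lem:BG} with $a=b=1$, we find
$X\le c(MX)^{1/2}+cY$, and so $X\le c(M+Y)$. Since
$|Du|+|Dv|\le2|\xi|+2|Du-\xi|+|Dh|$, it follows from \eqref{U} and
\eqref{basic} that
\[
\int|U(Du)-U(Dv)|\dx\le c\Big(X+Y+\int|Dh|^{p-1}\dx\Big)\le c\,(M+Y).
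\]
Finally, Young's inequality, \eqref{U} and \eqref{basic} give
$cY\le\ve\int|U(Du)-U(\xi)|\dx+c(\ve)M$.
\end{proof}

\subsection{Comparison with the homogeneous local problem}

\begin{lem}\label{lem:energy}
We have $\|Dv\|_{L^p(B_2)}\le c$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:uv} and Poincar\'e's inequality for $h$ give
$\|v\|_{L^q(B_4)}\le c$. Let $N:=np^2$, and note that $N\ge n+p$ because
$p>3/2$. Put
\[
\eta(x):=(3-|x|)_+,\qquad\vp:=\eta^Nv,\qquad
Z:=\int_{B_3}\eta^{N-p}|v|^p\dx<\infty .
\]
We first bound $\cN(v,\vp)$ from below. Its integrand is symmetric, so it is
enough to consider pairs with $|v(x)|\ge|v(y)|$. We have
\begin{gather*}
\vp(x)-\vp(y)=\eta(x)^N(v(x)-v(y))+(\eta(x)^N-\eta(y)^N)\,v(y),\\
|\eta(x)^N-\eta(y)^N|\le c\,\eta(x)^{N-1}|x-y|+c\,|x-y|^N .
\end{gather*}
Hence, for such pairs, Young's inequality gives
\begin{align*}
&\Phi(v(x)-v(y))(\vp(x)-\vp(y))\\
&\qquad\ge\eta(x)^N|v(x)-v(y)|^p
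-c\,|v(x)-v(y)|^{p-1}|v(y)|\big(\eta(x)^{N-1}|x-y|+|x-y|^N\big)\\
&\qquad\ge-c\,\eta(x)^{N-p}|v(x)|^p|x-y|^p-c\,|v(x)|^{p-1}|v(y)|\,|x-y|^N .
\end{align*}
On $\{|x-y|<1\}$ the function $|x-y|^pK$ has $y$-integral at most $c$, and
$|x-y|^NK\le c$. It follows that
$\cN(v,\vp)\ge-cZ-c\|v\|_{L^q(B_4)}^p\ge-c(1+Z)$. Testing \eqref{eqv} with
$\vp$ and using Young's inequality in the local term, we obtain
\begin{equation}\label{cacc}
\int_{B_3}\eta^N|Dv|^p\dx\le c\,(1+Z).
\end{equation}
Sobolev's inequality for $\eta^{N/p}v$ then gives
$\|\eta^N|v|^p\|_{L^{n'}(B_3)}\le c(1+Z)$. By the choice of $N$ and H\"older's
inequality,
\[
Z=\int_{B_3}\big(\eta^N|v|^p\big)^{1-\frac pN}|v|^{\frac1n}\dx
\le c\,\big\|\eta^N|v|^p\big\|_{L^{n'}(B_3)}^{1-\frac pN}
\|v\|_{L^1(B_3)}^{\frac1n}\le c\,(1+Z)^{1-\frac pN}.
\]
Thus $Z\le c$. Since $\eta\ge1$ on $B_2$, the claim follows from \eqref{cacc}.
\end{proof}

\begin{lem}\label{lem:vw}
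Let $w\in v+W_0^{1,p}(B_1)$ solve $\dv A(Dw)=0$ in $B_1$. Then
\[
\int_{B_1}|U(Dv)-U(Dw)|\dx\le c\,\delta^{1/2}.
\]
\end{lem}

\begin{proof}
Testing the equation for $w$ with $v-w$ gives
$\|Dw\|_{L^p(B_1)}\le c\|Dv\|_{L^p(B_1)}\le c$. Testing both equations with
$v-w$ and using \eqref{mono}, \eqref{N} with $\ell=1$, and
Lemma~\ref{lem:energy}, we get
\[
\int_{B_1}G(Dv,Dw)\dx\le c\,|\cN(v,v-w)|\le c\,\delta .
\]
By \eqref{U}, $|U(Dv)-U(Dw)|\le c\,G(Dv,Dw)^{1/2}(|Dv|+|Dw|)^{|p-2|/2}$.
Since $|p-2|\le p$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Excess decay for measure data problems}\label{sec:decay}

\begin{prop}\label{prop}
There is $\tau=\tau(\data)\in(0,1/8]$ such that, if $u$ is a SOLA to
\eqref{main} and $B_r(x_0)\subset\Omega$ is a ball with $r\le1$ on which
\eqref{small} holds, then
\begin{align}
t(\tau r)&\le\tfrac12\,t(r)+c\,r^\kappa,\label{dect}\\
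E(\tau r)&\le\tfrac12\,E(r)+c\,\big(m(r)+t(r)+r^\kappa\big).\label{decE}
\end{align}
\end{prop}

\begin{proof}
By \eqref{limit}, the approximating solutions $u_j$ satisfy \eqref{small} for
large $j$, and both conclusions pass to the limit. So we may assume that $u$ is
a weak solution with smooth data. Let $\tau\le1/8$.

For the tail, write
$u-(u)_{B_{\tau r}}=(u-(u)_{B_r})+((u)_{B_r}-(u)_{B_{\tau r}})$ and split the
domain of integration at $\partial B_r$. This gives
\[
T(x_0,\tau r)\le2^p\,T(x_0,r)
+c(\tau)\,r^{-sp}\Big(\fint_{B_r}|u-(u)_{B_r}|^q\dx\Big)^{\frac{p-1}q}.
\]
By Poincar\'e's inequality and $\Lambda(r)<1$, we get
$t(\tau r)\le2^p\tau\,t(r)+c(\tau)r^{(1-s)p}$. This implies \eqref{dect} once
$\tau\le2^{-p-1}$ is fixed.

For the excess, we rescale as in Section~\ref{sec:comp} and choose $\xi$ with
$U(\xi)=(U(Du))_{B_4}$. Note that $\delta\le\delta^{1/2}\le r^\kappa$.
Lemmas~\ref{lem:uv} and~\ref{lem:vw} and \eqref{M} give
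\[
P:=\int_{B_1}|U(Du)-U(Dw)|\dx
\le c\,\ve E(r)+c(\ve)\big(m(r)+t(r)+r^\kappa\big).
\]
Also $\int_{B_1}|U(Dw)-U(\xi)|\dx\le cE(r)+P$. Hence, by Lemma~\ref{lem:w},
\[
E(\tau r)\le2\fint_{B_{4\tau}}|U(Du)-U(Dw)|\dx+\osc_{B_{4\tau}}U(Dw)
\le c\,\tau^\beta E(r)+c\,\tau^{-n}P .
\]
Choosing first $\tau$ and then $\ve$ small, depending only on $\data$, we
obtain \eqref{decE}.
\end{proof}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof}

\subsection{Normalization}
Let $\theta\in(0,1)$ be a constant to be fixed below in terms of $\data$, and
set
\[
\bar R:=\theta^{1/\kappa},\qquad\lambda:=\Lambda(R)+(\cI+RT)^{\frac1{p-1}} .
\]
For $H>0$, the function $u/H$ is a SOLA for the field $H^{1-p}A(H\,\cdot)$, the
measure $H^{1-p}\mu$ and the same kernel. This change preserves $\data$. It
divides $\Lambda$ by $H$, divides $U(Du)$ and $E$ by $H^q$, and divides $\cI$,
$m$ and $t$ by $H^{p-1}$. We make this change with an arbitrary
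$H>\theta^{-1/(p-1)}\lambda$. Since $q\ge p-1$, we then have
\begin{equation}\label{norm}
\Lambda(R)^q+\cI+t(R)+R^\kappa\le3\theta .
\end{equation}

\subsection{Iteration}
Let $r_i:=\tau^iR$, $U_i:=(U(Du))_{B_{r_i}}$ and $S:=E(R)+\cI+t(R)+R^\kappa$.
By \eqref{U} and \eqref{norm}, $|U_0|+S\le c\theta$. The intervals
$(3r_i/4,r_i)$ are disjoint, so
\begin{equation}\label{summ}
\sum_{i\ge0}m(r_i)\le c\sum_{i\ge0}\int_{3r_i/4}^{r_i}
\frac{|\mu|(B_\rho)}{\rho^{n-1}}\,\frac{\mathrm d\rho}\rho\le c\,\cI .
\end{equation}
We show by induction on $k\ge0$ that \eqref{small} holds at $r_k$. Suppose that
it holds at $r_i$ for all $i<k$; for $k=0$ this is no assumption. We sum
\eqref{dect} and then \eqref{decE} over $i<k$, absorb the terms with the factor
$\frac12$, and use \eqref{summ}. The result is
\begin{equation}\label{sum}
\sum_{i=0}^kt(r_i)\le2t(R)+cR^\kappa,\qquad\sum_{i=0}^kE(r_i)\le cS .
\end{equation}
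Since $|U_{i+1}-U_i|\le\tau^{-n}E(r_i)$, it follows that
\begin{equation}\label{mean}
|U_k-U_0|\le cS,\qquad
\Lambda(r_k)^q\le c\,\big(E(r_k)+|U_k|\big)\le c\,(|U_0|+S).
\end{equation}
Altogether $\Lambda(r_k)^q+m(r_k)+t(r_k)\le c_0\theta$, where
$c_0=c_0(\data)\ge1$ is independent of $k$ and $\theta$. We fix
$\theta:=1/(2c_0)$. Then \eqref{small} holds at $r_k$, and the induction is
complete. Thus \eqref{sum} and \eqref{mean} hold for every $k$.

\subsection{Conclusion}
As $\sum_iE(r_i)<\infty$, the sequence $U_i$ converges to a vector, which we
write as $U(z_0)$. For $r_{i+1}<\rho\le r_i$, \eqref{U} gives
\[
\fint_{B_\rho}|Du-z_0|^q\dx\le c\fint_{B_\rho}|U(Du)-U(z_0)|\dx
\le c\,\tau^{-n}\big(E(r_i)+|U_i-U(z_0)|\big),
\]
and the right-hand side tends to zero. Hence $x_0$ is a Lebesgue point of $Du$
in the sense of Theorem~\ref{thm1}, with $Du(x_0)=z_0$. By \eqref{mean},
$|U(z_0)-U_0|\le cS$ and $|z_0|\le c$. Undoing the normalization and letting
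$H$ decrease to $\theta^{-1/(p-1)}\lambda$, we obtain $|Du(x_0)|\le c\lambda$
and
\begin{equation}\label{final}
|U(Du(x_0))-(U(Du))_{B_R}|
\le cE(R)+c\,\lambda^{q-p+1}(\cI+RT)+cR^\kappa\lambda^q .
\end{equation}
Since $R\le R^\sigma$, the bound $|Du(x_0)|\le c\lambda$ gives \eqref{est0}.

If $p\ge2$, then $q=p-1$ and
$\lambda^q\le c\fint_{B_R}|A(Du)|\dx+c(\cI+RT)$. So \eqref{final} gives
\eqref{est1}.

If $p<2$, then $q=1$, and by the definition of $\lambda$ the right-hand side of
\eqref{final} is at most
\[
cE(R)+c\,\Lambda(R)^{2-p}(\cI+RT)+c\,(\cI+RT)^{\frac1{p-1}}+cR^\kappa\Lambda(R).
\]
Young's inequality with exponents $1/(2-p)$ and $1/(p-1)$ gives
\[
\Lambda(R)^{2-p}RT\le R^{\frac{1-\sigma}{2-p}}\Lambda(R)+(R^\sigma T)^{\frac1{p-1}}
\le R^{1-\sigma}\Lambda(R)+(R^\sigma T)^{\frac1{p-1}},
\]
and \eqref{est2} follows. \qed

\begin{thebibliography}{99}

\bibitem{AKM} B.~Avelin, T.~Kuusi, and G.~Mingione.
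Nonlinear Calder\'on--Zygmund theory in the limiting case.
\emph{Arch. Ration. Mech. Anal.} 227:663--714, 2018.

\bibitem{BG} L.~Boccardo and T.~Gallou\"et.
Nonlinear elliptic and parabolic equations involving measure data.
\emph{J. Funct. Anal.} 87:149--169, 1989.

\bibitem{BS} S.-S. Byun and K.~Song.
Mixed local and nonlocal equations with measure data.
\emph{Calc. Var. Partial Differential Equations} 62, Paper No.~14, 2023.

\bibitem{CSYZ} I.~Chlebicka, K.~Song, Y.~Youn, and A.~Zatorska-Goldstein.
Riesz potential estimates for mixed local-nonlocal problems with measure data.
arXiv:2401.04549, 2024.

\bibitem{DFM} C.~De~Filippis and G.~Mingione.
Gradient regularity in mixed local and nonlocal problems.
\emph{Math. Ann.} 388:261--328, 2024.

\bibitem{DKP} A.~Di~Castro, T.~Kuusi, and G.~Palatucci.
Local behavior of fractional $p$-minimizers.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33:1279--1299, 2016.

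\bibitem{DKLN} L.~Diening, K.~Kim, H.-S. Lee, and S.~Nowak.
Nonlinear nonlocal potential theory at the gradient level.
arXiv:2402.04809, 2024.

\bibitem{DK} L.~Diening and C.~Kreuzer.
Linear convergence of an adaptive finite element method for the $p$-Laplacian
equation. \emph{SIAM J. Numer. Anal.} 46:614--638, 2008.

\bibitem{DM10} F.~Duzaar and G.~Mingione.
Gradient estimates via linear and nonlinear potentials.
\emph{J. Funct. Anal.} 259:2961--2998, 2010.

\bibitem{DM11} F.~Duzaar and G.~Mingione.
Gradient estimates via non-linear potentials.
\emph{Amer. J. Math.} 133:1093--1149, 2011.

\bibitem{GK} P.~Garain and J.~Kinnunen.
On the regularity theory for mixed local and nonlocal quasilinear elliptic
equations. \emph{Trans. Amer. Math. Soc.} 375:5393--5423, 2022.

\bibitem{KiMa} T.~Kilpel\"ainen and J.~Mal\'y.
The Wiener test and potential estimates for quasilinear elliptic equations.
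\emph{Acta Math.} 172:137--161, 1994.

\bibitem{KM13} T.~Kuusi and G.~Mingione.
Linear potentials in nonlinear potential theory.
\emph{Arch. Ration. Mech. Anal.} 207:215--246, 2013.

\bibitem{KM14} T.~Kuusi and G.~Mingione.
Guide to nonlinear potential estimates.
\emph{Bull. Math. Sci.} 4:1--82, 2014.

\bibitem{KMS} T.~Kuusi, G.~Mingione, and Y.~Sire.
Nonlocal equations with measure data.
\emph{Comm. Math. Phys.} 337:1317--1368, 2015.

\bibitem{LZ} Y.~Li and C.~Zhang.
Riesz gradient estimates and sharp Lorentz bounds for the fractional
$p$-Laplacian. arXiv:2612.44330.

\bibitem{MXZ} L.~Ma, Q.~Xiong, and Z.~Zhang.
Universal potential estimates for mixed local and nonlocal nonlinear measure
data problems. arXiv:2510.13269, 2025.

\bibitem{Min} G.~Mingione.
Gradient potential estimates.
\emph{J. Eur. Math. Soc.} 13:459--486, 2011.

\end{thebibliography}
\end{document}
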